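# Reversible Integer Implementations of Linear Phase Filter Banks: An Exact Existence Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which rational FIR perfect reconstruction filter banks can be implemented by a bijection of integer signals that has bounded rounding error and is compatible with symmetric extension. In any dimension and for any number of channels, such an implementation exists if and only if finitely many explicit determinants equal $\pm1$. It can then be chosen local, even if the filter bank has no lifting factorization. For unimodular two-channel half-sample symmetric filter banks, the criterion says that the lowpass filter has unit DC gain and half power at frequency $\pi/2$. For real coefficients the criterion is always necessary, and it is sufficient when enough signals are processed together.

## I. Introduction

Lossless subband coding requires a bijection of integer signals that stays close to a linear filter bank. To code finite signals by symmetric extension, the bijection must also preserve symmetry. The standard construction rounds the steps of a lifting factorization [1]–[3], and for two-channel whole-sample symmetric (WS) filter banks the steps can be chosen symmetric [4].

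The half-sample symmetric (HS) class is harder. Adams and Ward [5] implemented the HS filter banks that are lifted from the Haar filter bank by antisymmetric steps. Brislawn's uniqueness theorem [6], [7, Theorem 2] shows that many others cannot be obtained in this way. Wohlberg and Brislawn [8] described obstructions to symmetric rounding of HS cascades and proposed alternatives. For $M$-channel lattices, Suzuki and coauthors [9], [10] modify the building blocks at the boundary, controlling their determinants where necessary. In two or more dimensions, lifting factorizations may fail to exist even without symmetry constraints [11]–[13].

These results concern particular cascade structures. We ask which filter banks have a symmetry-preserving reversible implementation *of any kind*. Counting lattice points gives a necessary condition: the filter bank must preserve volume on spaces of symmetric periodic signals. Our main result is that, for rational coefficients, finitely many of these conditions are also sufficient.

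The rest of the Introduction fixes notation and states the algebraic results we use. Section II introduces finite auxiliary registers and gives sufficient conditions for removing them. Section III proves the criterion for rational filter banks, Section IV treats real coefficients, and Section V concludes.

### A. Filter Banks with Symmetry

Fix $d\ge1$. For each axis $i$, let $G_i$ be a group acting on $\mathbb Z$, of one of two kinds:

- the *cyclic* group of translations by multiples of an integer $M_i\geq1$;
- the *dihedral* group generated by $a_i(n)=t_i-n$ and $b_i(n)=t_i+M_i-n$, where $t_i\in\mathbb Z$. If $M_i=1$ we may and do take $t_i$ even.

Put $G=G_1\times\cdots\times G_d$.

A *format* is an index set $J$ with an action of $G$ on $\mathbb R^J$ by signed permutations, having finitely many orbits and finite stabilizers on $J$. We identify formats that differ by a signed relabeling. An orbit is *unsigned* if its signs can be removed by relabeling. The input format is always $I=\mathbb Z^d\times\{1,\dots,c\}$, with no signs. Thus an input signal has $c$ components.

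A map between product sets is *local* if each output coordinate depends on finitely many input coordinates. A *filter bank* $H:J\to J'$ is a linear bijection $\mathbb R^J\to\mathbb R^{J'}$ that commutes with $G$, with $H$ and $H^{-1}$ local. It is *rational* if its matrix entries are rational; the same is then true of $H^{-1}$. This definition includes WS and HS filter banks, their $M$-channel and nonseparable analogues, and multilevel trees. If every $G_i$ is cyclic, no symmetry is imposed.

Superscripts by groups denote fixed points. If $\Gamma\le G$ has finite index, then $(\mathbb Z^J)^\Gamma$ is a lattice in the finite-dimensional space $(\mathbb R^J)^\Gamma$. Using lattice bases, define
$$
\Delta_\Gamma(H)=\left|\det\left(H:(\mathbb R^J)^\Gamma\to(\mathbb R^{J'})^\Gamma\right)\right|.
$$
When $\Gamma$ is generated by the reflections in the faces of a box, this is the absolute determinant of the symmetric extension transform on that box.

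A *test set* is a finite $G$-set on which every cyclic $G_i$ acts trivially and, for every dihedral axis, at least one of $a_i,b_i$ acts trivially. A *test subgroup* is the stabilizer of a point in a test set. There are finitely many test subgroups, each of index at most $2^d$. For a single dihedral axis they are
$$
G,\qquad \langle a,bab\rangle,\qquad \langle b,aba\rangle. \tag{1}
$$

### B. Reversible Implementations

A *reversible implementation* of $H:I\to J$ is a bijection $f:\mathbb Z^I\to\mathbb Z^J$ that commutes with $G$ and satisfies
$$
\sup_x\|f(x)-Hx\|_\infty<\infty .
$$
It restricts to a bijection of $\Gamma$-fixed signals for every $\Gamma$, so it gives lossless, nonexpansive symmetric extension transforms.

For a local, shift-invariant rule, symmetric extension forces commutation with the reflections. Indeed, suppose $f$ takes $r$-symmetric inputs to $r$-symmetric outputs, where $r$ is a reflection. Then $f$ and $rfr$ agree on $r$-symmetric inputs. Every finite pattern has a translate that occurs in such an input, so $f=rfr$.

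An implementation is *modular* if $f$ and $f^{-1}$ are local and, for some $N\ge1$,
$$
f(x+Nu)=f(x)+NHu\qquad(x,u\in\mathbb Z^I).
$$
Each output sample is then the linear output plus a correction read from a finite table, indexed by nearby input samples modulo $N$.

### C. Vertices and Registers

Call an axis *active* if $G_i$ is dihedral and has a free orbit on $\mathbb Z$. Call it *passive* otherwise. There are four cases.

| Axis | Allowed $v_i$ | Subset $F_i\subset\mathbb Z$ |
|---|---|---|
| active | $a_i$ or $b_i$ | one free orbit |
| dihedral, $M_i=2$, $t_i$ even | $a_i$ or $b_i$ | $\mathbb Z$ |
| dihedral, $M_i=1$ | $a_i$ | $\mathbb Z$ |
| cyclic | $1$ | one orbit |

A *vertex* is a tuple $v=(v_1,\dots,v_d)$ of allowed elements. Its *type* $\tau$ is the tuple of its passive entries, and $P_v=P_\tau$ is the group they generate.

Let $K$ be the elementary abelian 2-group with one generator $r_i$ for each active axis. Identifying $r_i$ with $v_i$ gives $K_v:=\langle v_1,\dots,v_d\rangle=K\times P_v$. For a $K$-set $S$, let $P_v$ act trivially and put
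$$
S^{(v)}=\{x:G\to S\;:\;x(gk)=k^{-1}x(g)\text{ for }k\in K_v\},\qquad (hx)(g)=x(h^{-1}g).
$$
This is an array of copies of $S$ indexed by $G/K_v$. For any $G$-set $\Omega$, evaluation at the identity identifies the sets of equivariant maps
$$
\operatorname{Map}_G(\Omega,S^{(v)})=\operatorname{Map}_K(\Omega/P_v,S). \tag{2}
$$

A format $J$ is *admissible* if $\mathbb Z^J=\prod_vL_v^{(v)}$, where $K$ acts on each lattice $L_v$ by signed permutations. An orbit occurring in $L_v^{(v)}$ has the type of $v$.

The set $F=\prod_iF_i$ embeds in $I$ and has one orbit $F_\tau\cong G/P_\tau$ of each type. For *every* vertex $v$ of type $\tau$,
$$
\mathbb Z^{F_\tau}=\mathbb Z[K]^{(v)}. \tag{3}
$$

A *register* is a product $R=\prod_vS_v^{(v)}$, where each $S_v$ is a finite $K$-set with a fixed point. The one-point register is $\mathbf 1$. An isomorphism of registers is an equivariant bijection that is local in both directions. We say that $R$ *divides* $R'$ if $R\times C\cong R'$ for some register $C$.

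If $J$ is admissible, $(\mathbb Z/N)^J$ is a register. If $J$ is also unsigned, so is $[N]^J$, where $[N]=\{0,\dots,N-1\}$. The notation $[N]^Y$ always means the set of all functions $Y\to[N]$, even when $Y=K$.

Finally, for each type $\sigma$ define a test set $\Omega_\sigma$ as follows. Take one two-point factor for each passive axis with $\sigma_i=b_i$. Let $a_i$ swap its points, and let all other generators fix them. The matrix
$$
\nu(\sigma,\tau)=|\Omega_\sigma/P_\tau| \tag{4}
$$
is a Kronecker power of $\left[\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right]$ and is therefore invertible.

### D. Results from Algebraic K-Theory

For a ring $A$, the group $K_1(A)$ consists of invertible matrices over $A$, modulo padding by identity blocks and multiplication by elementary matrices. Call $A$ *regular* if it is Noetherian and has finite global dimension. We use four published results.

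- **(K1)** For a field $k$, $K_1(k[\mathbb Z^e])$ is the group of nonzero monomials [14].
- **(K2)** If $A$ is regular and $a,b$ have order two, then $K_1(A[\langle a\rangle*\langle b\rangle])$ is generated by the images of $K_1(A[\langle a\rangle])$ and $K_1(A[\langle b\rangle])$. This follows from Waldhausen's Mayer–Vietoris sequence [15], since $K_0(A)\to K_0(A[\langle a\rangle])$ is split injective.
- **(K3)** If $A$ is regular and $\alpha$ is an automorphism of $A$, then the twisted polynomial ring $A[s;\alpha]$ is regular and $K_1(A)\to K_1(A[s;\alpha])$ is bijective [16].
- **(K4)** Let $A$ be a module-finite algebra over a commutative Noetherian ring of dimension $d$, and let $m\ge d+2$. Stably free $A$-modules of rank $m$ are free. The map $GL_m(A)\to K_1(A)$ is onto, and its kernel is generated by elementary matrices [17], [18].

## II. Sufficient Conditions for Removing a Register

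We first check that output formats fit the framework of Section I-C. A *sign character* is a homomorphism $\theta:G\to\{\pm1\}$ that is trivial on the cyclic factors. A *$\theta$-signal* satisfies $gx=\theta(g)x$ for all $g\in G$.

**Lemma 1.** If $H:I\to J$ is a filter bank, then $J$ is admissible and has an unsigned orbit of every type. In particular, $I$ is admissible.

*Proof.* Every finite subgroup of $G$ is conjugate into a group $K_u=\langle u_1,\dots,u_d\rangle$, where $u_i\in\{a_i,b_i\}$ on dihedral axes and $u_i=1$ otherwise. Each orbit of $J$ is therefore an array, indexed by some $G/K_u$, of copies of a signed permutation $K_u$-lattice $L$.

Let $\chi$ be a character of $K_u$ occurring in $L\otimes\mathbb Q$. Extend it to a sign character $\theta$ by assigning $-1$ to the other generator on each dihedral axis. There is a nonzero output $\theta$-signal, and hence a nonzero input $\theta$-signal.

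On a passive dihedral axis, every input sample is fixed by a conjugate of $a_i$ or $b_i$, and by a conjugate of $a_i$ if $M_i=1$. Thus $\chi(u_i)=1$, and $u_i=a_i$ if $M_i=1$. So $u$ is a vertex and $P_u$ acts trivially on $L$. This proves admissibility.

Let $n_\tau(J)$ count the unsigned orbits of type $\tau$. By (2),
$$
\dim\operatorname{Map}_G(\Omega_\sigma,\mathbb R^J)=\sum_\tau\nu(\sigma,\tau)\,n_\tau(J).
$$
The left side is the same for $I$ and $J$. Since (4) is invertible, $n_\tau(J)=n_\tau(I)\ge1$. ∎

Let $H:J\to J'$ be a rational filter bank between admissible formats, and let $R,R'$ be registers. Write
$$
H:(J,R)\Rightarrow(J',R')
$$
if there is an equivariant bijection $f:\mathbb Z^J\times R\to\mathbb Z^{J'}\times R'$, local in both directions, such that for some $N\ge1$
$$
f(x+Nu,r)=f(x,r)+(NHu,0)\qquad\text{for all }x,u,r. \tag{5}
$$
Such maps can be composed, inverted and run in parallel. An idle register can be added to both sides.

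The rounding error of such a map is bounded. In each coordinate it takes finitely many values, by locality and (5), and there are finitely many orbits of coordinates. Thus $H:(I,\mathbf1)\Rightarrow(J,\mathbf1)$ means exactly that $H$ has a modular implementation.

For unsigned $J$, the map $(x,r)\mapsto Nx+r$ gives
$$
N\cdot\mathrm{Id}:(J,[N]^J)\Rightarrow(J,\mathbf 1). \tag{6}
$$

**Lemma 2.** Let $H:J\to J'$ be a real filter bank. Suppose an equivariant bijection $\mathbb Z^J\times R\to\mathbb Z^{J'}\times R'$ has its signal output within bounded distance of $Hx$. Then, for every $\Gamma$ of finite index,
$$
\Delta_\Gamma(H)=|R^\Gamma|\,/\,|R'^{\,\Gamma}|.
$$

*Proof.* Restrict the bijection to $\Gamma$-fixed points, and normalize volume so that $(\mathbb Z^{J'})^\Gamma$ has density one. The points $Hx$, each counted $|R^\Gamma|$ times, have density $|R^\Gamma|/\Delta_\Gamma(H)$. They are matched at bounded distance with points of density $|R'^{\,\Gamma}|$. Counting in large balls shows that the densities agree. ∎

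**Lemma 3.** A rational filter bank $H:I\to J$ has a modular implementation if the following two conditions hold for some $N_0$.

1. $H:(I,R)\Rightarrow(J,R)$ for some register $R$ dividing $[N_0]^I$.
2. $N\cdot\mathrm{Id}:(J,[N]^I)\Rightarrow(J,\mathbf1)$ for some multiple $N$ of $N_0$.

*Proof.* Since $[N]^I\cong[N_0]^I\times[N/N_0]^I$, the register $R$ divides $[N]^I$. Compose the inverse of (6) with the two given maps:
$$
(I,\mathbf1)\Rightarrow(I,[N]^I)\Rightarrow(J,[N]^I)\Rightarrow(J,\mathbf1).
$$
The linear part is $N\cdot H\cdot N^{-1}=H$. ∎

*Remarks.* In Lemma 3 the low-order digits of the signal serve as the register. Carrying a remainder to make a rational gain invertible is a known device; see, for example, [19]. The removal of auxiliary storage has an analogue for quantum cellular automata [20].

## III. Rational Filter Banks

### A. Main Existence Result

**Theorem 1.** For a rational filter bank $H:I\to J$, the following are equivalent.

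1. $H$ has a reversible implementation.
2. $\Delta_\Gamma(H)=1$ for every test subgroup $\Gamma$.
3. $H$ has a modular implementation.

*Proof.* Statement 3 implies statement 1, and statement 1 implies statement 2 by Lemma 2.

Assume statement 2. Lemma 10 below, with $R=R'=\mathbf1$, gives a register $C$ such that $H:(I,C)\Rightarrow(J,C)$. By Lemma 4, $C$ divides some $[N_0]^I$. Lemma 11 supplies the second hypothesis of Lemma 3, which gives statement 3. ∎

#### 1) Applications

Consider the class $\mathfrak H$ of unimodular HS filter banks studied in [7]. The outputs are $y_l(k)=\sum_nh_l(n)x(2k-n)$ for $l=0,1$, where $h_l(-1-n)=(-1)^lh_l(n)$, and the polyphase determinant is 1.

Take $a(n)=1-n$ and $b(n)=3-n$. They act on the outputs by sending $y_l(k)$ to $(-1)^ly_l(-k)$ and $(-1)^ly_l(1-k)$, respectively. Write $H_l(z)=\sum_n h_l(n)z^{-n}$ and $\mathrm j=\sqrt{-1}$.

**Corollary 1.** If $H\in\mathfrak H$ has a reversible implementation, then
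$$
|H_0(1)|=1\qquad\text{and}\qquad|H_0(\mathrm j)|^2=\tfrac12. \tag{7}
$$
Conversely, every rational $H\in\mathfrak H$ satisfying (7) has a modular implementation.

*Proof.* Unimodularity gives $H_0(z)H_1(-z)-H_0(-z)H_1(z)=-2z$. The symmetries make $H_0(\mathrm j)\overline{H_1(\mathrm j)}$ purely imaginary, so $|H_0(\mathrm j)H_1(\mathrm j)|=1$.

The signals fixed by the subgroups (1) have period four. We list their samples at $n=0,1,2,3$.

*Case: $\Gamma=G$.* Inputs are constant, and $\Delta_\Gamma=|H_0(1)|$.

*Case: $\Gamma=\langle a,bab\rangle$.* Inputs are $(\alpha,\alpha,\beta,\beta)$, and the free outputs are $y_0(0),y_0(1)$. The matrix has eigenvectors $(1,1)$ and $(1,-1)$, with eigenvalues $H_0(1)$ and $\pm\sqrt2\,|H_0(\mathrm j)|$. Hence $\Delta_\Gamma=\sqrt2\,|H_0(1)H_0(\mathrm j)|$.

*Case: $\Gamma=\langle b,aba\rangle$.* Inputs are $(\alpha,\beta,\beta,\alpha)$, and the free outputs are
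$$
y_0(0)=H_0(1)\,\frac{\alpha+\beta}2,\qquad y_1(0)=\pm|H_1(\mathrm j)|\,\frac{\beta-\alpha}{\sqrt2}.
$$
Hence $\Delta_\Gamma=|H_0(1)|/(\sqrt2\,|H_0(\mathrm j)|)$.

All three determinants equal 1 exactly when (7) holds. Apply Lemma 2 and Theorem 1. ∎

**Example 1.** Gain scaling does not change the ratio $\kappa=\sqrt2\,|H_0(\mathrm j)/H_0(1)|$, and (7) requires $\kappa=1$. A B-spline lowpass filter of odd order $p$ has $\kappa=2^{(1-p)/2}$, so only $p=1$ passes.

The 6-tap/10-tap filter bank of JPEG 2000 Part 2 comes from the same halfband filter as the 9/7 filter bank [6, Section I-A], namely
$$
(1-y)^4(1+4y+10y^2+20y^3),\qquad y=\sin^2(\omega/2).
$$
The cubic has one real root, $y\approx-0.3424$. The three real symmetric 6-tap factors have $\kappa=1/4$, $\kappa\approx1.23$ and $\kappa\approx3.25$, and the complementary factors have the reciprocal values. It was shown in [7] that this filter bank cannot be lifted from the Haar by antisymmetric steps. Corollary 1 excludes every symmetry-preserving reversible implementation, under every gain normalization.

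**Example 2.** Let $A_\lambda$ keep the mean of each pair $(x(2k),x(2k+1))$ and multiply its difference by $\lambda$. Let $B_\lambda$ do the same for the pairs $(x(2k+1),x(2k+2))$. Then
$$
H=H_{\rm Haar}\,A_3B_3A_{1/3}B_{1/3}
$$
belongs to $\mathfrak H$. It weights $x(2k-3),\dots,x(2k+4)$ by
$$
\tfrac1{18}(-1,-2,2,10,10,2,-2,-1)\qquad\text{and}\qquad\tfrac13(1,2,2,-2,2,-2,-2,-1).
$$
The filters have equal length, so by [7, Theorem 2] they cannot be lifted from the Haar by antisymmetric steps.

To implement $H$, encode each pair by $\lfloor(x+x')/2\rfloor$ and $\delta=x'-x$. For $B_{1/3}$, write $\delta=3\delta'+t$ with $t\in\{-1,0,1\}$, replace $\delta$ by $\delta'$, and store $t$ at that pair. Do the same for $A_{1/3}$. For $B_3$ and $A_3$, replace the current difference $\delta$ by $3\delta+t$, using the digit stored at that pair. Finish with the pair encoding, which implements $H_{\rm Haar}$. Every operation is invertible and commutes with reflections, and no stored digits remain at the end.

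**Corollary 2.** Let $\mathbf H$ be an invertible square matrix over $\mathbb Q[z_1^{\pm1},\dots,z_d^{\pm1}]$. It has a shift-invariant modular implementation if and only if $\det\mathbf H=\pm z^k$ for some $k\in\mathbb Z^d$.

*Proof.* Take every $G_i$ cyclic with $M_i=1$. The determinant is a monomial, the only test subgroup is $G$, and $\Delta_G=|\det\mathbf H(1,\dots,1)|$. ∎

Corollary 2 covers all rational unimodular two-channel filter banks, including those with no lifting factorization [11]–[13]. The next result is an obstruction that first appears in two dimensions.

**Corollary 3.** Let $d=2$ and $c=1$. Let both axes be dihedral, with $M_i$ even and $t_i$ odd. Suppose the translation subgroup $T\le G$ acts on $J$ without signs, and $G$ maps each subband (each $T$-orbit) to itself. Then no real filter bank $H:I\to J$ has a reversible implementation.

*Proof.* The quotient $G/T$ is the four-group. Let $\Gamma_1,\Gamma_2,\Gamma_3$ be the groups strictly between $T$ and $G$, and put
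$$
\rho(H)=\frac{\Delta_{\Gamma_1}\Delta_{\Gamma_2}\Delta_{\Gamma_3}}{\Delta_T\,\Delta_G^2}.
$$
This depends only on the action of $H$ on $T$-periodic signals. Splitting into the four eigenspaces of $G/T$ shows that $\rho=1$ for any equivariant automorphism. Hence $\rho$ takes the same value on all equivariant isomorphisms between the two spaces of periodic signals.

The input lattice consists of $q=M_1M_2/4$ copies of the regular representation. The output lattice has a basis of eigenvectors, with each character occurring $q$ times. We may therefore compute $\rho$ from $q$ copies of the Kronecker square of $\left[\begin{smallmatrix}1/2&1/2\\-1&1\end{smallmatrix}\right]$.

For one copy, the checkerboard inputs $\left[\begin{smallmatrix}\alpha&\beta\\\beta&\alpha\end{smallmatrix}\right]$ give outputs $(\alpha+\beta)/2$ and $2(\alpha-\beta)$, with absolute determinant 2. The other four determinants are 1. Thus $\rho(H)=2^q\ne1$, and Lemma 2 applies. ∎

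The ratio $\rho$ is a form of the regulator constants of [21]. Corollary 3 applies to the two-dimensional Haar transform and to the $8\times8$ DCT. It does not forbid row-column processing, which needs symmetry along only one axis at a time.

The remainder of Section III proves the lemmas used in Theorem 1.

### B. Weights and Block Maps

A *weight* is a function $w$ from the subgroups of $K$ to $\mathbb Q_{>0}$. Extend it to finite $K$-sets by multiplying the values $w(\text{stabilizer})$ over all orbits. Weights are then the same as positive rational invariants of finite $K$-sets that turn disjoint unions into products.

A finite $K$-set $S$ with a fixed point has the weight
$$
w_S(U)=|S^U|,\qquad w_S(\Omega)=|\operatorname{Map}_K(\Omega,S)|.
$$
We have $w_{S\times S'}=w_Sw_{S'}$. By Burnside's theorem on marks, $w_S$ determines $S$ up to isomorphism.

**Lemma 4.**

(a) Every weight has the form $w_S/w_{S'}$.

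(b) Every register divides $[N]^F$, and hence $[N]^I$, for some $N$.

(c) Let $J_0$ be an unsigned admissible format with an orbit of every type. For each register $C$ there is $q$ such that $C$ divides $[q]^{J_0}\times[n]^I$ for all large $n$.

*Proof.* Let $w$ be a weight and $Y$ a nonempty finite $K$-set. Choose any positive integer $q$ such that all values of $qw$ lie in $|K|\mathbb Z$. We claim that for all large $n$,
$$
W(U)=w(U)\,w_{[q]^Y\times[n]^K}(U)=w(U)\,q^{|Y/U|}\,n^{[K:U]}
$$
is the weight of a $K$-set.

By Möbius inversion on the subgroup lattice, the required number of points with stabilizer exactly $U$ is
$$
\sum_{U'\supseteq U}\mu(U,U')\,W(U').
$$
This is a multiple of $|K|$. It is positive for large $n$, because the term $U'=U$ has the highest power of $n$. Taking the corresponding number of copies of each $K/U$ proves the claim, and (a) follows.

With $w=1/w_S$, the claim says that $S$ is a direct factor of $[q]^Y\times[n]^K$. Taking $Y=K$ and using (3) shows that $S^{(v)}$ divides $[qn]^{F_\tau}$, where $\tau$ is the type of $v$. Multiplying over the vertices gives (b).

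For (c), part (b) lets us assume $C=\prod_\tau[N]^{F_\tau}$. For each $\tau$ choose an orbit $O\subset J_0$ of type $\tau$. Then $[q]^O=([q]^Y)^{(v)}$ for some $Y$ and some $v$ of type $\tau$. By the claim, $[N]^{F_\tau}=([N]^K)^{(v)}$ divides $[q]^O\times[n]^{F_\tau}$. Choose a common $q$ and multiply over $\tau$. ∎

Call a rational filter bank between admissible formats *realizable* if $H:(J,R)\Rightarrow(J',R')$ for some registers $R,R'$.

A *block map* is obtained from a $K$-linear isomorphism $B:L\otimes\mathbb Q\to L'\otimes\mathbb Q$, where $L,L'$ are signed permutation lattices. It applies $B$ to every block of $L^{(v)}$ and leaves any other orbits unchanged.

**Lemma 5.** Block maps are realizable.

*Proof.* Use $B$ to regard $L$ and $L'$ as lattices in one rational space $V$. By Lemma 4(a), choose $S,S'$ such that
$$
\frac{|S^U|}{\operatorname{covol}(L^U)}=\frac{|S'^{\,U}|}{\operatorname{covol}(L'^{\,U})}\qquad\text{for all }U\le K. \tag{8}
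$$
Put $\Lambda=|K|(L\cap L')$ and $\Sigma=\Lambda\rtimes K$. The group $\Sigma$ acts affinely on $V$, and on $S,S'$ through $K$. Both $X=L\times S$ and $X'=L'\times S'$ have finitely many $\Sigma$-orbits and finite stabilizers.

A finite subgroup $\Phi\le\Sigma$ maps isomorphically onto a subgroup $U\le K$. It fixes the point
$$
p=\frac1{|\Phi|}\sum_{\phi\in\Phi}\phi(0)\in L\cap L'.
$$
Thus $X^\Phi=(p+L^U)\times S^U$, and this set has $[L^U:\Lambda^U]\,|S^U|$ orbits under $\Lambda^U$. The same formula holds for $X'$, so (8) gives
$$
|X^\Phi/\Lambda^U|=|X'^{\,\Phi}/\Lambda^U|\qquad\text{for every finite }\Phi. \tag{9}
$$

We now follow Burnside's argument. Choose a stabilizer $\Phi$ of largest order among the points of $X$ and $X'$. By (9), it fixes a point in each set. By maximality, both points have stabilizer exactly $\Phi$, so their orbits are isomorphic. Removing these orbits preserves (9). Induction on the number of orbits gives a $\Sigma$-equivariant bijection $X\to X'$.

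Apply this bijection to every block. The result is local in both directions and commutes with $G$. It satisfies (5) whenever $NL\subset\Lambda$. ∎

### C. Realization with Registers

A *lifting step* on $J\sqcup J'$ is a map $(x,x')\mapsto(x,x'+Sx)$, where $S$ is linear, local and equivariant.

**Lemma 6.** Rational lifting steps are realizable. Realizability is preserved by composition, inversion and direct sum. If $H\oplus\mathrm{Id}_A$ is realizable for an admissible format $A$, then $H$ is realizable.

*Proof.* Round $Sx$ to the nearest integer, with ties going to the even integer. This rounding is odd, so it commutes with signed permutations. It also commutes with adding even integers, so (5) holds once $NS$ has even integer entries.

The closure properties follow by carrying idle registers.

Finally, let $f$ realize $H\oplus\mathrm{Id}_A$. By (5), both $f$ and $f^{-1}$ commute with translation by $N\mathbb Z^A$. They therefore descend to mutually inverse local maps when $\mathbb Z^A$ is replaced by $(\mathbb Z/N)^A$. This quotient is a register. ∎

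The last assertion lets us factor $H$ with auxiliary channels and then make those channels finite.

A *basic channel* is a format $\chi^{(v)}$, where $\chi$ is the rank-one lattice of a character of $K$. It has one label on each axis: $(a_i,\pm)$ or $(b_i,\pm)$ on an active axis, and $v_i$ on a passive axis. Block maps split any admissible format into basic channels. By (3), every basic channel occurs in some such splitting of $F$.

With the labels on all other axes held fixed, an active axis gives the *exchange relation*
$$
(a_i,+)\sqcup(a_i,-)\;\sim\;(b_i,+)\sqcup(b_i,-). \tag{10}
$$
Each side is obtained by a sum-and-difference block map from the same orbit, whose stabilizer is $\langle v_l:l\ne i\rangle$. Call a basic channel *reduced* if none of its active labels is $(b_i,+)$.

For $k=\mathbb Q$ or $\mathbb R$, let $E_k$ be the ring of local equivariant linear operators on $\mathbb R^F$ with entries in $k$.

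**Lemma 7.**

(a) There is a set $\Theta$ of sign characters, whose kernels are test subgroups, with the following property. The dimensions of the spaces of $\theta$-signals of the reduced channels, for $\theta\in\Theta$, form a square matrix that is invertible over $\mathbb Z$.

(b) If there is a filter bank between admissible formats $J$ and $J'$, then some composition of block maps takes $J\sqcup A$ to $J'\sqcup A$, for some admissible $A$.

(c) $K_1(E_k)$ is generated by the operators that act on one basic channel by a gain in $k^\times$ or by a translation along the cyclic axes.

*Proof.* (a) The dimension for $\chi^{(v)}$ is 1 if $\theta$ restricts to $\chi$ on $K_v$, and 0 otherwise. It is therefore a product over the axes.

On an active axis take $(\theta(a_i),\theta(b_i))=(+,+),(-,+),(+,-)$. The labels $(a_i,+),(a_i,-),(b_i,-)$ give the matrix
$$
\begin{bmatrix}1&0&1\\0&1&0\\0&0&1\end{bmatrix}.
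$$
On a passive axis with two labels take $(+,-)$ and $(-,+)$, which gives the identity matrix. On the remaining axes take the trivial character. The full matrix is the Kronecker product of these.

(b) Split $J$ and $J'$ into basic channels. In the free abelian group on basic channels modulo (10), the reduced channels generate. By (a), an element of this group is determined by its dimensions of $\theta$-signals. These dimensions agree for $J$ and $J'$, so their difference is a sum of exchange relations. Adjoining the channels used in those relations proves (b).

(c) We have $E_k=\bigotimes_iE_i$, where $E_i$ is the corresponding ring for $G_i$ acting on $F_i$. These rings are as follows.

- On a cyclic or active axis, $E_i\cong k[G_i]$.
- On a dihedral axis with $M_i=1$, $E_i=k[s]$, where $s=z+z^{-1}$.
- On a passive dihedral axis with $M_i=2$, the even and odd outputs each have their own symmetric filter. If $e_0,e_1$ are the parity projections, then $E_i=e_0k[s]\oplus e_1k[s]$ with $se_0=e_1s$. This is a twisted polynomial ring over $k\times k$.

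Start with the tensor product of the cyclic factors, to which (K1) applies. Adjoin the other factors one at a time. Each intermediate ring $A$ is regular. For passive axes this is (K3). For active axes it holds because $A[G_i]$ is a crossed product of $A[z^{\pm1}]$ with a group of order two, and 2 is invertible.

Since $A[\langle a_i\rangle]\cong A\times A$, results (K2) and (K3) show that $K_1(A\otimes E_i)$ is generated by the images of $K_1(A)$ under
$$
x\mapsto x\otimes e+1\otimes(1-e).
$$
Here $e$ runs through $(1\pm a_i)/2$ and $(1\pm b_i)/2$, or through $e_0,e_1$, or equals 1, according to the axis.

Thus $K_1(E_k)$ is generated by elements $1+(u-1)e$, where $u$ is a monomial in the cyclic variables and $e$ is a tensor product of these idempotents. Each such $e$ projects onto one basic channel in a splitting of $F$ by block maps. ∎

**Lemma 8.** Every rational filter bank $H:J\to J'$ between admissible formats is realizable.

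*Proof.* Choose $A$ as in Lemma 7(b). Enlarge it by basic channels until block maps take $J\sqcup A$ to a disjoint union of $m$ copies of $F$. Up to block maps, $H\oplus\mathrm{Id}_A$ is now an element of $GL_m(E_{\mathbb Q})$.

After further padding by identities, Lemma 7(c) expresses it as a product of elementary matrices, gains on basic channels, and translations of basic channels. Elementary matrices are lifting steps, gains are block maps, and translations are relabelings. Lemmas 5 and 6 show that the padded filter bank is realizable. The last assertion of Lemma 6 removes the padding. ∎

### D. Comparing Registers

Call $R$ and $R'$ *stably isomorphic* if $R\times C\cong R'\times C$ for some register $C$.

**Lemma 9.** If $|R^\Gamma|=|R'^{\,\Gamma}|$ for every test subgroup $\Gamma$, then $R$ and $R'$ are stably isomorphic.

*Proof.* Write $R=\prod_vS_v^{(v)}$ and $R'=\prod_v(S'_v)^{(v)}$, and put $w_v=w_{S_v}/w_{S'_v}$. The tuples $(w_v)$ arising from stably isomorphic pairs form a multiplicative group $\mathcal N$. By Burnside's theorem, any pair whose tuple lies in $\mathcal N$ is stably isomorphic.

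By (2), the hypothesis says that
$$
\prod_vw_v(\Omega/P_v)=1\qquad\text{for every test set }\Omega. \tag{11}
$$
Elements of $\mathcal N$ also satisfy (11). We will modify our tuple by elements of $\mathcal N$ and then show that it is trivial.

*Moving weights.* For an active axis $i$, let $\pi_iw(\Omega)$ be the value of $w$ on the $K$-set obtained from $\Omega$ by making $r_i$ act trivially. The $\pi_i$ are commuting idempotent endomorphisms of the group of weights.

Suppose $v$ and $v'$ differ only on axis $i$. We claim that the tuple with $\pi_iw$ at $v$, its inverse at $v'$, and 1 elsewhere lies in $\mathcal N$. By Lemma 4(a) we may assume $w=w_S$. Then $\pi_iw=w_Y$, where $Y=S^{\langle r_i\rangle}\times S^{\langle r_i\rangle}$, with $r_i$ swapping the factors and the other generators acting diagonally. Consider
$$
\{x:G\to S^{\langle r_i\rangle}\;:\;x(gk)=k^{-1}x(g)\text{ for }k\in K_v\cap K_{v'}\}.
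$$
Pairing $x(g)$ with $x(gv_i)$ identifies this set with $Y^{(v)}$. Pairing $x(g)$ with $x(gv'_i)$ identifies it with $Y^{(v')}$. This proves the claim.

For each active $i$ in turn, move $\pi_iw_v$ from every vertex with $v_i=b_i$ to its neighbor with $v'_i=a_i$. Since the $\pi_i$ commute, later moves preserve what earlier ones achieved. We may therefore assume
$$
\pi_iw_v=1\qquad\text{whenever $i$ is active and }v_i=b_i. \tag{12}
$$

*Testing weights.* Let $\beta(v)$ be the set of active axes with $v_i=b_i$. We prove $w_v=1$ by induction on $|\beta(v)|$.

Let $\Omega$ be a finite $K$-set. Make it a $G$-set by letting each active $v_i$ act as $r_i$ and all other generators act trivially. For a vertex $u$, let $\Omega[u]$ be the $K$-set obtained from $\Omega$ by making $r_i$ act trivially whenever $u_i\ne v_i$. Applying (11) to the test set $\Omega\times\Omega_\sigma$ gives
$$
\prod_\tau\Bigl(\prod_{u\text{ of type }\tau}w_u(\Omega[u])\Bigr)^{\nu(\sigma,\tau)}=1\qquad\text{for all }\sigma.
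$$
Take logarithms. Since (4) is invertible, each inner product equals 1.

Consider the inner product for the type of $v$. The factors with $\beta(u)\not\subset\beta(v)$ equal 1 by (12). Those with $\beta(u)\subsetneq\beta(v)$ equal 1 by induction. The only remaining factor is $w_v(\Omega)$, which therefore equals 1. ∎

**Lemma 10.** Let $H:J\to J'$ be a rational filter bank between admissible formats. If $\Delta_\Gamma(H)=|R^\Gamma|/|R'^{\,\Gamma}|$ for every test subgroup $\Gamma$, then
$$
H:(J,R\times C)\Rightarrow(J',R'\times C)
$$
for some register $C$.

*Proof.* Lemma 8 gives $H:(J,Q)\Rightarrow(J',Q')$ for some $Q,Q'$. By Lemma 2, $R\times Q'$ and $R'\times Q$ have equally many fixed points under every test subgroup. Lemma 9 gives $R\times Q'\times C_0\cong R'\times Q\times C_0$ for some $C_0$. Take $C=Q\times C_0$. ∎

### E. Returning the Digits to the Output

It remains to verify the second hypothesis of Lemma 3. The digits are indexed by $I$, while the output format $J$ may have signs, so (6) does not apply directly.

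**Lemma 11.** If there is a rational filter bank $H:I\to J$, then every $N_0\ge1$ has a multiple $N$ such that
$$
N\cdot\mathrm{Id}:(J,[N]^I)\Rightarrow(J,\mathbf1).
$$

*Proof.* Let $J_0$ be the union of the unsigned orbits of $J$, and let $J_1$ be the rest. For every $\Gamma$ of finite index,
$$
\dim(\mathbb R^I)^\Gamma=\dim(\mathbb R^{J_0})^\Gamma+\dim(\mathbb R^{J_1})^\Gamma.
$$
For an unsigned format $A$, the register $[N_0]^A$ has $N_0^{\dim(\mathbb R^A)^\Gamma}$ points fixed by $\Gamma$. Lemma 10 therefore gives a register $C$ with
$$
N_0\cdot\mathrm{Id}:(J_1,[N_0]^I\times C)\Rightarrow(J_1,[N_0]^{J_0}\times C). \tag{13}
$$

By Lemmas 1 and 4(c), there is $q$ such that $C$ divides $[q]^{J_0}\times[n]^I$ for all large $n$. Choose such an $n$ that is odd and coprime to the denominators of $H$ and $H^{-1}$.

Reducing $H$ modulo $n$ gives $[n]^I\cong(\mathbb Z/n)^J$. Choosing residues in $(-n/2,n/2)$ commutes with sign changes. The map $(y,r)\mapsto ny+r$ thus gives
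$$
n\cdot\mathrm{Id}:(J,[n]^I)\Rightarrow(J,\mathbf1). \tag{14}
$$

Put $N=N_0n$ and compose:
$$
\begin{aligned}
(J,[N_0]^I\times[n]^I)
&\Rightarrow(J,[N_0]^I\times[q]^{J_0}\times[n]^I)&&\text{gain $1/q$ on $J_0$, by (6),}\\
&\Rightarrow(J,[N_0]^{J_0}\times[q]^{J_0}\times[n]^I)&&\text{gain $N_0$ on $J_1$, by (13),}\\
&\Rightarrow(J,[n]^I)&&\text{gain $qN_0$ on $J_0$, by (6),}\\
&\Rightarrow(J,\mathbf1)&&\text{gain $n$ on $J$, by (14).}
\end{aligned}
$$
The total gain is $N$ on both $J_0$ and $J_1$. ∎

## IV. Real Filter Banks

### A. Main Existence Result

Rounding an irrational lifting step does not satisfy (5), so Lemma 6 cannot make the auxiliary channels finite. They are unnecessary when the input format is large enough.

**Theorem 2.** Suppose $I$ is a disjoint union of $m\ge d+2$ isomorphic $G$-sets. A real filter bank $H:I\to J$ has a reversible implementation if and only if $\Delta_\Gamma(H)=1$ for every test subgroup $\Gamma$. The implementation can be chosen local, with local inverse.

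*Proof.* Necessity is Lemma 2.

For sufficiency, let $I$ consist of $m$ copies of $I_0$. Let $E'$ be the ring of rational local equivariant operators on $\mathbb R^{I_0}$. The format $I_0$ contains a copy of $F$, and over $\mathbb Q$ it is a direct summand of a sum of copies of $F$. Thus $E'$ is Morita equivalent to $E_{\mathbb Q}$, and Lemma 7(c) describes $K_1(E'\otimes\mathbb R)$. Also, $E'$ is module-finite over the central polynomial ring generated by the $d$ operators $z_i^{M_i}+z_i^{-M_i}$. So (K4) applies to both $E'$ and $E'\otimes\mathbb R$.

By Lemma 7(b), $J$ corresponds to a stably free $E'$-module of rank $m$. This module is free by (K4), so there is a rational filter bank $B:I\to J$. Put $T=B^{-1}H\in GL_m(E'\otimes\mathbb R)$.

By Lemma 7(c) and (10), the class of $T$ in $K_1$ is a product of translations and of real gains on reduced channels. For $\theta\in\Theta$, the absolute determinant on $\theta$-signals is a homomorphism on $K_1$. Its value on $T$ is $\Delta_G(T)$ if $\theta=1$, and $\Delta_{\ker\theta}(T)/\Delta_G(T)$ otherwise. These numbers are rational, since $\Delta_\Gamma(T)=1/\Delta_\Gamma(B)$ for test subgroups. By Lemma 7(a), the absolute value of each gain is a product of their integer powers. Hence the gains are rational.

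The class of $T$ therefore comes from $K_1(E')$. By (K4), $T=US$, where $U\in GL_m(E')$ and $S$ is a product of real lifting steps. Lifting steps have $\Delta_\Gamma=1$, so the rational filter bank $BU=HS^{-1}$ satisfies the criterion of Theorem 1. Implement $S$ by rounding its steps as in Lemma 6, and follow it with a modular implementation of $BU$. ∎

#### 1) Applications

In one dimension, half-sample symmetry with even decimation factor $M$ divides $\mathbb Z$ into $M/2$ free orbits. Theorem 2 therefore decides reversibility for all such real filter banks with $M\ge6$, using only the three subgroups (1). It also shows that every real two-channel filter bank in $\mathfrak H$ satisfying (7) is reversible when three signals, such as the color components of an image row, are processed together.

## V. Conclusions

For rational FIR perfect reconstruction filter banks on rectangular grids, volume on symmetric periodic signals is the only obstruction to a symmetry-preserving reversible implementation, and finitely many determinants detect it (Theorem 1). For the unimodular HS class, the criterion reduces to two values of the lowpass frequency response (Corollary 1). It admits filter banks that cannot be lifted from the Haar, and it excludes the 6-tap/10-tap filter bank of JPEG 2000 Part 2 under any implementation structure.

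The general construction makes no attempt to keep the modulus $N$ or the rounding error small, and useful bounds on them remain to be found. For irrational coefficients, sufficiency has been proved only under the hypothesis of Theorem 2. In particular, we have not decided whether (7) suffices for an irrational two-channel filter bank acting on a single signal.
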